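# Discretization of the Hodge Laplacian without bounds on the curvature or the injectivity radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal M(n,r_0,v)$ be the class of closed Riemannian $n$-manifolds whose exponential maps are nonsingular on balls of radius $r_0$ and give these balls volume at most $vr_0^n$. This class allows unbounded curvature and arbitrary collapse. We show that the low spectrum of the Hodge Laplacian is comparable, in every degree, to the spectrum of a finite matrix built from an $\varepsilon$-discretization and its short geodesics. After multiplication by $\varepsilon^2$, the constants depend only on $n$ and $v$. We also extend Mantuano's comparison theorem for the Čech Laplacian in two ways, one without a curvature bound and one without an injectivity radius bound. It follows that all positive eigenvalues on $p$-forms are bounded above and below in terms of the dimension, the injectivity radius and the volume alone.

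## 1 Introduction

Replacing a manifold by a finite net is a classical way to estimate the low spectrum of the Laplacian on functions. For differential forms, Dodziuk and Patodi [DP] approximated the spectrum of a fixed manifold by means of triangulations. McGowan [MG] and Chanillo and Trèves [CT] drew eigenvalue estimates from Weil's proof of the de Rham theorem. Mantuano [Ma, Theorem 3.1] turned this method into a uniform comparison. If $|K_g|\le\kappa$, $\operatorname{Inj}(M)\ge r_0$ and $\varepsilon$ is small, then every $\varepsilon$-discretization $X$ satisfies
$$c_1\lambda_{k,p}(X)\le\lambda_{k,p}(M)\le c_2\lambda_{k,p}(X).$$
Here $\lambda_{k,p}(X)$ runs over the positive eigenvalues of the Čech Laplacian of the cover by $\varepsilon$-balls, and $c_1,c_2$ depend on $n,p,\kappa,\varepsilon$.

Bhattacharya, Maity and Tiwari [BMT] carried the argument over to lower bounds on the Ricci curvature and the injectivity radius, working below the harmonic radius. Uniform eigenvalue bounds are also known for noncollapsed manifolds of bounded diameter with sectional curvature bounded below ([Le], [GT]). That class neither contains nor is contained in ours. All these results assume a curvature bound and exclude collapse. Under collapse with bounded curvature, Lott [Lo] described the limits of the eigenvalues by operators on the limit space.

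We remove the curvature bound and the injectivity radius bound at the same time. We only require that there be no conjugate points up to distance $r_0$, together with an upper volume bound at the single scale $r_0$. The main result (Theorem 3.1) is that, for $\varepsilon\le r_0/A(n)$ and all $k,p$,
$$\min\{\varepsilon^2\mu_{k,p}(M),1\}\asymp\min\{\mu_{k,p}(X),1\}.$$
Here $\mu_{k,p}(M)$ is the spectrum on coexact $p$-forms. The numbers $\mu_{k,p}(X)$ come from a weighted nerve which records short geodesic loops and is taken at two radii.

In two cases one radius suffices, and the discrete operator is a Laplacian $\delta\delta^*+\delta^*\delta$.

- If $\operatorname{Inj}(M)\ge r_0$ and the cover is acyclic, Mantuano's inequality holds for the same operator and the same range of $k$, with no curvature assumption (Theorem 3.2).
- If $|K_g|\le\kappa$, a weighted Čech Laplacian gives the low spectrum with constants depending only on $n$, whatever the injectivity radius (Theorem 3.3).

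As an application, Theorem 4.1 gives $\lambda_{k,p}(M)\asymp k^{2/n}$ with constants depending only on $n$, the injectivity radius and the volume. This removes the curvature hypothesis from the lower bounds of [CC], [Ma] and [BMT].

The main analytic step is an $L^2$ Poincaré lemma on balls, in every degree, obtained by working on all smaller scales at once. For functions, the idea that volume regularity and local contractibility imply a Poincaré inequality is due to Semmes [Se]. The volume regularity that we use is known. The lower bound is Croke's [Cr]. The upper bound appears, in sharp form and for complete manifolds, in [BV], whose proof also uses geodesic chords. The global step uses Weil's double complex as in [MG] and [Ma], with covers of several radii as in [CT] and [Pa]. The passage from bounded homotopies to spectra follows an idea of Gromov and Shubin [GS].

Section 2 introduces the objects, Section 3 proves the three comparison theorems, and Section 4 gives applications and examples. The appendix treats Whitney forms and proves the volume estimate in the local form that we need.

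## 2 Settings

Throughout, $M$ is a closed connected Riemannian manifold of dimension $n\ge2$, and $0\le p\le n-1$. A constant is *dimensional* if it depends only on $n$. The letter $C$ denotes positive constants depending only on $n$ and $v$, and $s\asymp t$ means $t/C\le s\le Ct$.

### 2.1 The Laplacian on forms

Let $\Omega$ be the complex of $L^2$ forms on $M$. The operator $d$ is taken in the sense of distributions, and its domain consists of the forms with $d\omega\in L^2$. Let $\lambda_{k,p}(M)$ be the $k$-th positive eigenvalue of the Hodge Laplacian on $p$-forms, and $\mu_{k,p}(M)$ its $k$-th eigenvalue on coexact $p$-forms. By the Hodge decomposition, the list $(\lambda_{k,p})_k$ is obtained by merging $(\mu_{k,p})_k$ and $(\mu_{k,p-1})_k$.

### 2.2 Local covers

**Definition 2.1.** We write $M\in\mathcal M(n,r_0,v)$ if for every $x\in M$:

1. the map $\pi=\exp_x$ is nonsingular on $N_x=\{u\in T_xM:|u|<r_0\}$;
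2. $N_x$, with the metric $\pi^*g$, has volume at most $vr_0^n$.

This holds if $\operatorname{Inj}(M)\ge r_0$ and all $r_0$-balls have volume at most $vr_0^n$. By Bishop's inequality it holds, for a suitable $v$, under lower bounds on the Ricci curvature and the conjugate radius. In particular it holds with a dimensional $v$ if $|K_g|\le r_0^{-2}$.

The following lemma is standard; compare [BK] and [Xu].

**Lemma 2.2.** *Let $u\in N_x$, $|u|\le r_0/4$ and $y=\pi(u)$. There is a unique Riemannian isometry $\iota_u$ from $B(0,r_0/2)\subset N_y$ onto $B(u,r_0/2)\subset N_x$ with $\pi\iota_u=\pi$ and $\iota_u(0)=u$. The injectivity radius of $N_x$ at $u$ is at least $r_0/2$.*

**Proof:** By Gauss's lemma, curves issuing from $y$ of length less than $r_0-|u|$ lift to curves issuing from $u$. Lifting geodesics defines a local isometry $\iota_u$ on $B(0,r_0-|u|)$, which is the exponential map of $N_x$ at $u$. Let $u'\in N_y$ represent the geodesic $t\mapsto\exp_x(tu)$ run backwards. Then $\iota_{u'}\iota_u$ is defined on $B(0,r_0/2)$, commutes with $\pi$ and fixes $0$. By uniqueness of lifts it is the identity, so $\iota_u$ is injective there. $\square$

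Call $B(u,r)\subset N_x$ *standard* if $|u|,r\le r_0/8$. Its closure is a smooth disc in which every geodesic is minimizing. Lemma A.2, applied with radius $r_0/8$, gives
$$\operatorname{Vol}B(u,r)\asymp r^n\qquad\text{for standard balls.}\tag{2.1}$$
Consequently, if $s\le r$ and $|u|+2r\le r_0/8$, an $s$-separated subset of $B(u,r)$ has at most $C(r/s)^n$ points. We call this the *packing bound*.

We always assume $\varepsilon\le r_0/A$. Every ball used in connection with the discretization has centre and radius bounded by a dimensional multiple of $\varepsilon$. The dimensional constant $A$ is chosen last, so large that all these centres and radii are less than $r_0/100$.

**Remark 2.3.** There are finitely many integer matrices of bounded size and with bounded entries. Hence a solvable linear system with such a matrix has a solution bounded by a constant times the right-hand side. Also, the kernel of such a matrix is spanned by bounded integer vectors.

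### 2.3 Discretizations and their lifted nerves

An *$\varepsilon$-discretization* is an $\varepsilon$-separated set $X\subset M$ such that the open balls $B(x,\varepsilon)$, $x\in X$, cover $M$. In each $N_y$ put $\tilde X=\pi^{-1}(X)$. Let
$$m(x)=\#\{u\in N_x:\ |u|<\varepsilon,\ \pi(u)=x\}$$
be the number of short geodesic loops at $x$, including the constant one. Give $u\in\tilde X$ the mass $w(u)=1/m(\pi u)$.

For $u\in\tilde X$, the ball $B(u,\varepsilon)$ contains exactly $m(\pi u)$ points of $\tilde X$, all lying over $\pi u$. So it has mass $1$. Every point is at distance less than $\varepsilon$ from $\tilde X$. With the packing bound we obtain
$$1\le\sum_{u\in\tilde X\cap B(z,a\varepsilon)}w(u)\le C\tag{2.2}$$
for each dimensional $a\ge2$.

**Definition 2.4.** An ordered $q$-simplex of the *lifted nerve* $K_a$ consists of a point $x\in X$ and a tuple $\sigma=(u_0,\dots,u_q)$ in $\tilde X\subset N_x$, with $u_0=0$, such that
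$$U^a_\sigma=\bigcap_iB(u_i,a\varepsilon)\ne\emptyset .$$
Its weight is $w(\sigma)=\prod_iw(u_i)$.

A tuple whose first entry $u$ is not the origin is identified with its image under $\iota_u^{-1}$. Uniqueness of lifts gives $\iota_u\iota_{u'}=\iota_{\iota_u(u')}$ on the balls in question. So deleting and permuting vertices obey the usual rules, and $U^a_\sigma$ is an open subset of $U^a_\tau$ for each face $\tau$ of $\sigma$.

If $\operatorname{Inj}(M)\ge r_0$, then $w=1$ and $K_a$ is the ordinary nerve of the balls $B(x,a\varepsilon)$. In that case (2.1) shows that $K_a$ has at most $C\varepsilon^{-n}\operatorname{Vol}(M)$ simplices with distinct vertices.

### 2.4 Combinatorial Laplacians

Let $\mathcal C^q(K_a)$ be the space of alternating real functions on ordered $q$-simplices. It carries the usual coboundary $\delta$ and the norm
$$\|c\|^2=\frac1{(q+1)!}\sum_\sigma w(\sigma)c(\sigma)^2.\tag{2.3}$$
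By (2.2), the simplices having $\tau$ as their $i$-th face have total weight at most $Cw(\tau)$. Hence $\|\delta\|\le C$ in degrees at most $n+1$, the only ones we use.

Let $\lambda_{k,p}(K_a)$ be the $k$-th positive eigenvalue of $\check\Delta=\delta\delta^*+\delta^*\delta$ on $\mathcal C^p(K_a)$. This list is the merger of the positive spectra of $\delta^*\delta$ in degrees $p$ and $p-1$.

Fix a dimensional constant $b>3$, specified in Section 3.5, and let $R:\mathcal C(K_b)\to\mathcal C(K_3)$ be the restriction.

**Definition 2.5.** We denote by $\mu_{k,p}(X)$ the $k$-th positive eigenvalue of the quadratic form
$$\mathcal Q(c)=\min\{\|\delta\tilde c\|^2:\ \tilde c\in\mathcal C^p(K_b),\ R\tilde c=c\}\qquad\text{on }\mathcal C^p(K_3).$$

This is the form of the up persistent Laplacian of the pair $K_3\subset K_b$; see [MWW]. Extension by zero shows that $\mathcal Q(c)\le C\|c\|^2$. All finite lists of eigenvalues are continued by $+\infty$.

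## 3 Comparison of spectra

There are dimensional constants $A$ and $b$ for which the following three theorems hold. In each of them $X$ is an arbitrary $\varepsilon$-discretization.

**Theorem 3.1.** *Let $M\in\mathcal M(n,r_0,v)$ and $\varepsilon\le r_0/A$. Then for all $k\ge1$,*
$$\min\{\varepsilon^2\mu_{k,p}(M),1\}\asymp\min\{\mu_{k,p}(X),1\}.$$
*If also $\operatorname{Inj}(M)\ge r_0$, then $\varepsilon^2\mu_{k,p}(M)\asymp\mu_{k,p}(X)$ whenever the right-hand side is finite.*

**Theorem 3.2.** *Suppose that $\operatorname{Inj}(M)\ge r_0$, that all $r_0$-balls have volume at most $vr_0^n$, and that $\varepsilon\le r_0/A$. Suppose that the nonempty intersections of the balls $B(x,\varepsilon)$, $x\in X$, are acyclic over $\mathbb R$, as they are when $\varepsilon$ is below the convexity radius. Then*
$$\varepsilon^2\lambda_{k,p}(M)\asymp\lambda_{k,p}(K_1)\qquad\text{for }1\le k\le\dim\mathcal C^p(K_1)-b_p(M).$$

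Here $\lambda_{k,p}(K_1)$ is exactly the number $\lambda_{k,p}(X)$ of [Ma]. Thus Theorem 3.2 contains [Ma, Theorem 3.1], after possibly decreasing the threshold for $\varepsilon$ there.

**Theorem 3.3.** *Suppose that $|K_g|\le\kappa$ and $\varepsilon\sqrt\kappa\le1/A$. In the norm (2.3) on $\mathcal C(K_3)$, replace $w(\sigma)$ by $w(\sigma)\varepsilon^{-n}\operatorname{Vol}(U^3_\sigma)$. Then the kernel of $\check\Delta$ on $\mathcal C^p(K_3)$ has dimension $b_p(M)$, and for all $k\geq1$,*
$$\min\{\varepsilon^2\lambda_{k,p}(M),1\}\asymp\min\{\lambda_{k,p}(K_3),1\},$$
*with dimensional constants.*

We first prove a local Poincaré lemma. We then use it to construct a discretizing and a smoothing operator, which are inverse to each other up to bounded homotopies.

### 3.1 A Poincaré lemma without curvature

Fix $N=N_x$ and an orientation of it. In this subsection a *$j$-cochain* is a function $c:N^{j+1}\to\mathbb R$, with the usual coboundary and the supremum norm $|c|$. It is *supported in* $B$ if it vanishes unless all its arguments lie in $B$. A tuple or a singular simplex is *$s$-small* if its diameter is at most $s$.

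Let $c$ be supported in a standard ball $B$ and closed on $s$-small tuples. Evaluating $c$ on vertices gives a cocycle $\bar c$ on $s$-small singular simplices. Small simplices compute cohomology, so we obtain a class in $H^j(N,N\setminus\bar B)$. This group is $\mathbb R$ for $j=n$ and zero otherwise. For $j=n$, let $\langle c\rangle$ be the value of the class on the orientation class. This number is independent of $s$ and $B$, is linear in $c$, and is an integer if $c$ is integer valued.

**Lemma 3.4.** *Let $\theta=1/(100(n+2))$, $|z|\le r_0/100$ and $0<s\le r\le r_0/100$.*

(a) *Let $c$ be a bounded $j$-cochain, $j\le n$, supported in $B(z,r)$ and closed on $s$-small tuples. If $j=n$, assume $\langle c\rangle=0$. If $j=0$, then $c=0$. If $j\ge1$, then $c=\delta\gamma$ on $\theta s$-small tuples, where $\gamma$ is supported in $B(z,2r)$ and $|\gamma|\le C'|c|$, with $C'=C'(n,v,r/s)$.*

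(b) *There is an $n$-cochain $c$, supported in $B(z,r)$ and closed on $\theta r$-small tuples, with $\langle c\rangle=1$ and $|c|\le C$.*

**Proof:** Put $h=\theta s$. Choose a maximal $h$-separated set $Y\subset N$ and a map $y\mapsto\hat y\in Y$ moving points by less than $h$.

To each $3h$-small tuple $\sigma=(y_0,\dots,y_i)$ in $Y\cap B(z,3r)$, $i\le n+1$, we attach a singular simplex $\Sigma\sigma$ with these vertices, compatibly with faces, and lying in $B(y_0,3(i+1)h)$. This is possible by induction, since the faces already lie in that ball and the ball is contractible. All these simplices are $s/10$-small.

(a) The class of $\bar c$ vanishes. For $j=0$ this says $c=0$. For $j\ge1$ write $\bar c=\delta\beta$, where $\beta$ vanishes on simplices missing $\bar B(z,r)$. Let $\gamma_0$ be $\beta\circ\Sigma$, extended by zero. It is supported in $B(z,r+s/4)$, and $\delta\gamma_0=c$ on all $3h$-small tuples of $Y$.

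These conditions form a linear system for $\gamma_0$ whose size is controlled by the packing bound. By Remark 2.3 we may choose a solution with $|\gamma_0|\le C'|c|$. Set
$$\gamma(y_0,\dots,y_{j-1})=\gamma_0(\hat y_0,\dots,\hat y_{j-1})+\sum_{i=0}^{j-1}(-1)^ic(\hat y_0,\dots,\hat y_i,y_i,\dots,y_{j-1}).$$
The sum is the prism homotopy between $y\mapsto\hat y$ and the identity. Hence $\delta\gamma=c$ on $h$-small tuples. The bounds on the support and the norm follow from the formula.

(b) Take $s=r$. Let $Z$ be the space of $n$-cochains on $Y$ that are supported in $B(z,r/4)$ and closed on $3h$-small tuples. Composing $c_0\in Z$ with $y\mapsto\hat y$ gives a cochain $\hat c_0$ on $N$, supported in $B(z,r)$ and closed on $h$-small tuples.

We claim that $c_0\mapsto\langle\hat c_0\rangle$ is not zero on $Z$. Let $\beta$ be a singular cocycle representing the generator of $H^n(N,N\setminus\{z\})$, and take $c_0=\beta\circ\Sigma\in Z$. On $h$-small singular simplices in $B(z,2r)$, consider the chain map sending a simplex with vertices $y_0,\dots,y_i$ to $\Sigma(\hat y_0,\dots,\hat y_i)$. It is chain homotopic to the inclusion: the homotopy is built by induction on $i$, by filling a cycle in $B(y_0,(3i+4)h)$.

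Apply this to a small chain in $B(z,2r)$ representing the orientation class, with boundary outside $\bar B(z,r)$. The homotopy of its boundary misses $z$. Therefore $\langle\hat c_0\rangle=1$, which proves the claim.

By Remark 2.3, $Z$ is spanned by integer cochains of norm at most $C$. One of them has $\langle\hat c_0\rangle\ne0$, hence $|\langle\hat c_0\rangle|\ge1$. Take $c=\hat c_0/\langle\hat c_0\rangle$. $\square$

**Lemma 3.5.** *There is a dimensional $\Lambda\ge1$ such that, for $r\le r_0/(100\Lambda)$, there exist linear maps $P$ and $\Pi$ from $L^2$ forms on $B(0,\Lambda r)\subset N$ to $L^2$ forms on $B(0,r)$ with the following properties.*

- *$P$ lowers the degree by one, and $\|P\|\le Cr$.*
- *$\Pi$ sends functions to constants and vanishes in positive degree, and $\|\Pi\|\le C$.*
- *If $d\omega\in L^2$, then $\omega=dP\omega+Pd\omega+\Pi\omega$ on $B(0,r)$.*

**Proof:** Rescale so that $r=1$, and put $U=B(0,1)$. We construct a closed kernel on $U\times N\times(0,1]$, in which the last variable is the scale.

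*Step 1: partitions of unity.* Let $V$ be a ball centred at $0$. For $k\ge0$ choose a maximal $2^{-k}$-separated set $Y_k\subset V$ containing $0$. Normalizing radial bump functions gives a smooth partition of unity $(\varphi_{k,z})_{z\in Y_k}$ on $V$, with $\varphi_{k,z}$ supported in $B(z,2^{1-k})$. By the packing bound, $|d\varphi_{k,z}|\le C2^k$.

Let $(\chi_k)_{k\ge0}$ be a partition of unity on $(0,1]$, with $\chi_k$ supported in $(2^{-k-1},2^{1-k})$ and $|\chi_k'|\le C2^k$. For $\alpha=(k,z)$ put
$$z_\alpha=z,\qquad r_\alpha=2^{-k},\qquad\psi^V_\alpha(x,t)=\chi_k(t)\varphi_{k,z}(x).$$
This is a partition of unity on $V\times(0,1]$ of multiplicity at most $C$. On the support of $\psi^V_\alpha$ we have
$$r_\alpha/2\le t\le2r_\alpha,\qquad d(x,z_\alpha)\le4t,\qquad|d\psi^V_\alpha|\le C/t.$$
Write $\psi_\alpha=\psi^U_\alpha$. For $V=U$ we have $Y_0=\{0\}$, so a single $\psi_\alpha$ equals $1$ on $U\times\{1\}$.

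*Step 2: cochains.* Consider the tuples $\sigma=(\alpha_0,\dots,\alpha_q)$ for which the supports of the $\psi_{\alpha_i}$ have a common point. Their radii agree up to a factor $4$, and their centres are within $10r_{\alpha_0}$ of $z_{\alpha_0}$.

For $q\le n$ we construct $(n-q)$-cochains $c_\sigma$, supported in $B(z_{\alpha_0},L_qr_{\alpha_0})$, with $|c_\sigma|\le C$, such that
$$\langle c_\alpha\rangle=1,\quad\delta c_\alpha=0\quad(q=0),\qquad\quad\delta c_\sigma=(-1)^{q+1}\sum_i(-1)^ic_{\partial_i\sigma}\quad(q\ge1).\tag{3.1}$$
The equations for $\delta$ are required on $\theta_qr_{\alpha_0}$-small tuples, and $L_q,\theta_q$ are dimensional.

For $q=0$ use Lemma 3.4(b), with $L_0=1$ and $\theta_0=\theta$. For $q\ge1$, the sum in (3.1) is supported in $B(z_{\alpha_0},(4L_{q-1}+10)r_{\alpha_0})$. By induction it is closed on $\theta_{q-1}r_{\alpha_0}/4$-small tuples, and for $q=1$ it satisfies $\langle c_{\alpha_1}-c_{\alpha_0}\rangle=0$. Lemma 3.4(a) now gives $c_\sigma$, with $L_q=8L_{q-1}+20$ and $\theta_q=\theta\theta_{q-1}/4$. For $q=n+1$, the same lemma shows that the sum vanishes.

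*Step 3: the kernel.* Put $\Lambda=10(L_n+2)$, $V=B(0,\Lambda)$ and $\theta'=\theta_n/32$. Let $\omega_\sigma$ be the Whitney form of $c_\sigma$ (Appendix A.1) for the partition $\psi^V_\alpha(y,\theta't)$, the cochain being evaluated at the centres. It is an $(n-q)$-form in the variables $(y,t)$. On $U\times V\times(0,1]$ define the smooth $n$-form
$$\mathcal K=\sum_{q=0}^n\ \sum_{\sigma=(\alpha_0,\dots,\alpha_q)}\psi_{\alpha_0}d\psi_{\alpha_1}\wedge\dots\wedge d\psi_{\alpha_q}\wedge\omega_\sigma ,$$
where the $\psi_\alpha$ are functions of $(x,t)$.

On the support of $\psi_{\alpha_0}$, the tuples entering $\omega_\sigma$ and $d\omega_\sigma$ have diameter at most $8\theta't\le\theta_nr_{\alpha_0}$. So (3.1) applies to them. By (A.1), the coefficient of $\psi_{\alpha_0}d\psi_{\alpha_1}\wedge\dots\wedge d\psi_{\alpha_q}$ in $d\mathcal K$ is
$$\sum_i(-1)^i\omega_{\partial_i\sigma}+(-1)^qd\omega_\sigma=0.$$
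Here the sum is absent for $q=0$, and the last term is absent for $q=n+1$. Thus $d\mathcal K=0$. Moreover $\mathcal K$ has compact support in $y$, and
$$|\mathcal K|\le Ct^{-n},\qquad\mathcal K=0\ \text{ where }d(x,y)>\Lambda t.\tag{3.2}$$

*Step 4: the homotopy.* For a form $\omega$ on $V$ put
$$E\omega=\int_{y\in V}\omega(y)\wedge\mathcal K=E_t\omega+dt\wedge H_t\omega,$$
where $E_t\omega$ and $H_t\omega$ are forms on $U$. We use the sign convention for which integration along the fibre commutes with $d$. Since $\mathcal K$ is closed, $dE=Ed$, that is,
$$dE_t=E_td,\qquad\partial_tE_t=dH_t+H_td.\tag{3.3}$$
By mollification these identities hold whenever $\omega$ and $d\omega$ are in $L^2$. By (2.1), (3.2) and Schur's test, $\|E_t\|\le C$ and $\|H_t\|\le C$ on $L^2$. Lemma A.1 gives $E_t1=\sum_\alpha\psi_\alpha\langle c_\alpha\rangle=1$.

We claim that $E_t\omega\to\omega$ in the sense of distributions as $t\to0$. For a smooth function $f$ and a smooth form $\eta$ on $N$, (3.2) gives
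$$E_t(f\eta)=fE_t\eta+O(t).$$
Taking $\eta=1$ proves the claim for smooth functions. If the claim holds for $\eta$, then $E_t(f\,d\eta)=f\,dE_t\eta+O(t)\to f\,d\eta$. Every smooth form of positive degree on $N$ is a finite sum of forms $f\,d\eta$. So the claim holds for smooth forms by induction on the degree, and for $L^2$ forms by density.

At $t=1$ the kernel restricts to a single $n$-form in $y$. Hence $\Pi=E_1$ has the stated properties. Integrating (3.3) over $(0,1]$ proves the lemma with $P=-\int_0^1H_t\,dt$. $\square$

### 3.2 From forms to cochains

We rescale so that $\varepsilon=1$, and let $a\ge3$ be dimensional. Let $\mathcal T_a^{q,j}$ be the space of alternating families $\xi(\sigma)$ of $L^2$ $j$-forms on $U^a_\sigma$, indexed by the $q$-simplices of $K_a$. Its norm is (2.3), with $c(\sigma)^2$ replaced by $\|\xi(\sigma)\|^2_{L^2}$. The total complex $\mathcal T_a$ has differential $\mathbf d=\delta+(-1)^qd$.

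A map is *bounded* if it has $L^2$ norm at most $C$ and preserves the domains of the differentials. We write $f\simeq f'$ if $f-f'=\mathbf dH+H\mathbf d$ with $H$ bounded. Restriction from a larger radius to a smaller one is denoted by $\mathrm{res}$.

The inclusion $i:\mathcal C(K_a)\to\mathcal T_a$ of the constants is a bounded chain map, by (2.1). Reversing geodesics identifies the points of $\bigsqcup_{x\in X}U^a_x$ over $y\in M$ with the points of $\tilde X\cap B(0,a)\subset N_y$. Hence, for $\xi\in\mathcal T_a^{0,j}$,
$$\|\xi\|^2=\int_M\ \sum_{u\in\tilde X\cap B(0,a)\subset N_y}w(u)\,|\xi(u)|^2(0)\ dy.\tag{3.4}$$
With (2.2), this shows that the pull-back $\pi^*:\Omega\to\mathcal T_a^{0,*}$ is a bounded chain map.

**Lemma 3.6.** *Let $a^+=(\Lambda+2)^{n+1}a$. There is a bounded chain map $\mathcal D_a:\mathcal T_{a^+}\to\mathcal C(K_a)$ with $\mathcal D_ai=\mathrm{res}$ and $i\mathcal D_a\simeq\mathrm{res}$.*

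**Proof:** Put $a'=(\Lambda+2)a$. If $u$ is a vertex of $\sigma\in K_a$, then
$$U^a_\sigma\subset B(u,a)\subset B(u,\Lambda a)\subset U^{a'}_\sigma .$$
Fix operators as in Lemma 3.5 for each $x\in X$, and transport them to these balls by $\iota_u$. Average over the vertices $u$ of $\sigma$, so that alternation is preserved. This gives bounded maps
$$P:\mathcal T_{a'}^{q,j}\to\mathcal T_a^{q,j-1},\qquad\Pi:\mathcal T_{a'}^{q,0}\to\mathcal C^q(K_a).$$
The bound for $\Pi$ uses $\operatorname{Vol}B(u,a)\ge1/C$.

With $h=(-1)^qP$, put
$$G=\mathrm{res}-\mathbf dh-h\mathbf d=i\Pi-(\delta h+h\delta).$$
The first expression shows that $G$ is a chain map with $G\simeq\mathrm{res}$. The second shows that $G$ is bounded, sends $\mathcal T^{q,j}_{a'}$ to $\mathcal T_a^{q+1,j-1}$ for $j\ge1$, and equals $i\Pi$ for $j=0$. Since $\Pi1=1$, we have $Gi=i\,\mathrm{res}$.

Compose $n+1$ such maps, with radii decreasing from $a^+$ to $a$. After $n$ of them the form degree is zero. So the composition equals $i\mathcal D_a$ with $\mathcal D_a$ bounded. As $i$ is injective, $\mathcal D_a$ is a chain map with the stated properties. $\square$

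### 3.3 From cochains to forms

**Lemma 3.7.** *There are bounded chain maps $\mathcal S_a:\mathcal T_a\to\Omega$ with $\mathcal S_a\pi^*=\mathrm{id}$, $\pi^*\mathcal S_a\simeq\mathrm{id}$ and $\mathcal S_a=\mathcal S_3\,\mathrm{res}$.*

**Proof:** Fix a smooth $\chi\ge0$, equal to $1$ on $[0,2]$ and supported in $[0,3)$. For $u\in\tilde X$ put
$$\varphi_u=\frac{w(u)\chi(d(u,\cdot))}{\sum_{u'\in\tilde X}w(u')\chi(d(u',\cdot))}.$$
This partition of unity is compatible with the maps $\iota$. By (2.2), $\varphi_u+|d\varphi_u|\le Cw(u)$.

For $\xi\in\mathcal T_a^{q,j}$ with $q\ge1$ put
$$(\ell\xi)(\tau)=\sum_u\varphi_u\,\xi(u,\tau),$$
each term being extended by zero to $U^a_\tau$. For $q=0$ the same formula defines a form $e\xi$ on $M$, and we set $\ell\xi=0$. By Cauchy–Schwarz and (2.2), we have pointwise
$$\Big|\sum_u\varphi_u\xi(u,\tau)\Big|^2+\Big|\sum_ud\varphi_u\wedge\xi(u,\tau)\Big|^2\le C\sum_uw(u)|\xi(u,\tau)|^2.\tag{3.5}$$
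Since $w(u,\tau)=w(u)w(\tau)$, the map $\ell$ is bounded. So is $e$, by (3.4).

From $\sum\varphi_u=1$ we get $e\pi^*=\mathrm{id}$, and
$$\delta\ell+\ell\delta=\mathrm{id}\quad(q\ge1),\qquad\ell\delta=\mathrm{id}-\pi^*e\quad(q=0).$$
The chain map $G'=\mathrm{id}-\mathbf d\ell-\ell\mathbf d$ therefore equals $\pi^*e$ for $q=0$. For $q\ge1$ it is given by
$$G'\xi=(-1)^q\sum_ud\varphi_u\wedge\xi(u,\cdot)\in\mathcal T_a^{q-1,j+1}.$$
It is bounded by (3.5), and it fixes $\pi^*\Omega$. The form degree cannot exceed $n$, so $G'^{\,n+1}$ takes values in $\mathcal T_a^{0,*}$.

Put $\mathcal S_a=eG'^{\,n+1}$. Then $\pi^*\mathcal S_a=G'^{\,n+2}\simeq\mathrm{id}$, and $\mathcal S_a$ is a chain map because $\pi^*$ is injective. Finally, $\varphi_u$ is supported in $B(u,3)$, so all these formulas commute with restriction to radius $3$. $\square$

### 3.4 An upper bound on the spectrum

**Lemma 3.8.** *If $M\in\mathcal M(n,r_0,v)$ and $\operatorname{Inj}(M)\ge r_0$, then*
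$$\mu_{k,p}(M)\le C\max\{r_0^{-2},(k/\operatorname{Vol}M)^{2/n}\}.$$

**Proof:** Let $r\le r_0/A$ and $z\in M$, and orient $B(z,r_0)$. Take the cochain of Lemma 3.4(b) and its Whitney form, for a partition of unity by radial bumps of radius $\theta r/4$ centred at a maximal $\theta r/8$-separated set. By Lemma A.1 this form has integral $1$. It is a sum of at most $C$ terms with bounded coefficients. Hence there are smooth $f_0,\dots,f_n$, compactly supported in $B(z,2r)$, with
$$|f_i|\le1,\qquad|df_i|\le C/r,\qquad\Big|\int f_0\,df_1\wedge\dots\wedge df_n\Big|\ge1/C.$$
Put $\omega_z=f_0\,df_1\wedge\dots\wedge df_p$ and $\eta_z=\pm*(df_{p+1}\wedge\dots\wedge df_n)$. The form $\eta_z$ is coexact on $M$. For the right choice of sign,
$$(\omega_z,\eta_z)\ge1/C,\qquad\|\eta_z\|\le Cr^{p-n/2},\qquad\|d\omega_z\|\le Cr^{n/2-p-1}.$$

Let $z$ run over a maximal $4r$-separated set, which has at least $\operatorname{Vol}(M)/(Cr^n)$ points. Let $\omega'$ be the coexact part of $\sum t_z\omega_z$. Pairing with $\sum t_z\eta_z$ gives
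$$\|\omega'\|\ge r^{n/2-p}|t|/C,\qquad\text{while}\qquad\|d\omega'\|\le Cr^{n/2-p-1}|t|.$$
By the min-max principle, $\mu_{k,p}(M)\le Cr^{-2}$ for $k\le\operatorname{Vol}(M)/(Cr^n)$. Take the largest admissible $r$. $\square$

### 3.5 Proof of the main results

**Lemma 3.9.** *Let $R:\mathcal C'\to\mathcal C''$ be a bounded surjective chain map between complexes of finite-dimensional Euclidean spaces. Define $\mathcal Q$ on $\mathcal C''^p$ as in Definition 2.5, and let $\mu_k$ be its positive eigenvalues. Suppose that $D:\Omega\to\mathcal C'$ and $S:\mathcal C''\to\Omega$ are bounded chain maps, defined up to degree $p+1$, such that in degree $p$*
$$SRD\simeq\mathrm{id},\qquad RDSR\simeq R.\tag{3.6}$$
*Then $\min\{\mu_{k,p}(M),1\}\asymp\min\{\mu_k,1\}$ for all $k$.*

**Proof:** Consider the operators
$$T:d\Omega^p\to\Omega^p/\ker d,\quad d\omega\mapsto[\omega],\qquad\quad T':\delta\mathcal C'^p\to\mathcal C''^p/R(\ker\delta),\quad\delta c\mapsto[Rc].$$
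The singular values of $T$ are $s_k(T)=\mu_{k,p}(M)^{-1/2}$. The map $T'$ is onto, and $\mathcal Q(c)$ is the least value of $\|\beta\|^2$ with $T'\beta=[c]$. So $\mathcal Q$ induces the form of $(T'T'^*)^{-1}$ on the quotient, and $s_k(T')=\mu_k^{-1/2}$.

The maps $S$ and $RD$ descend to the quotients. Since $R$ is onto, $\delta\mathcal C''^{p-1}\subset R(\ker\delta)$. If $H$ and $H'$ are the homotopies in (3.6), we obtain
$$T=S\,T'D+H,\qquad T'=RD\,T\,SR+H',$$
where $H$ and $H'$ are followed by the quotient maps. Therefore $s_k(T)\le Cs_k(T')+C$ and $s_k(T')\le Cs_k(T)+C$. This is the assertion. $\square$

**Proof of Theorem 3.1:** Put $b=3^+=3(\Lambda+2)^{n+1}$, $D=\mathcal D_b\pi^*$ and $S=\mathcal S_3i$. Then $SR=\mathcal S_bi$ and $R=\mathcal D_3i$. Lemmas 3.6 and 3.7 give
$$SRD=\mathcal S_b\,i\mathcal D_b\,\pi^*\simeq\mathcal S_b\pi^*=\mathrm{id},$$
$$RDSR=\mathcal D_3\,(i\mathcal D_b\pi^*)\,\mathcal S_bi\simeq\mathcal D_3\,\pi^*\mathcal S_b\,i\simeq\mathcal D_3i=R.$$
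Lemma 3.9 proves the first assertion.

If $\operatorname{Inj}(M)\ge r_0$ and $\mu_{k,p}(X)<\infty$, then $k\le\dim\mathcal C^p(K_3)\le C\operatorname{Vol}(M)$. Lemma 3.8 gives $\mu_{k,p}(M)\le C$, and also $\mu_{k,p}(X)\le C$. So the truncations can be dropped. $\square$

**Proof of Theorem 3.2:** We construct a chain map $F$ from the oriented chains of $K_b$ to those of $K_1$, in dimensions $q\le n$, which is the identity on $K_1$. For a $q$-simplex $\sigma$, the chain $F\sigma$ will have coefficients bounded by $C$, and its vertices will lie within $3q\operatorname{diam}\sigma$ of a vertex of $\sigma$.

Let $\sigma\notin K_1$ have dimension $q\geq 1$, and let $x$ be one of its vertices. By induction, $F\partial\sigma$ is a reduced cycle with vertices in $\bar B(x,s)$, where $s=(3q-2)\operatorname{diam}\sigma$. We have
$$\bigcup_{y\in X\cap\bar B(x,s)}B(y,1)\ \subset\ B(x,s+1)\ \subset\bigcup_{y\in X\cap\bar B(x,s+2)}B(y,1),$$
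and the middle set is contractible. By Leray's nerve theorem, the nerve of each subfamily of our acyclic cover has the homology of its union, naturally under inclusion. So $F\partial\sigma$ bounds a chain $F\sigma$ of $K_1$ with vertices in $\bar B(x,s+2)$. By Remark 2.3 its coefficients can be taken bounded. Since $\operatorname{diam}\sigma\ge1$, we have $s+2\le3q\operatorname{diam}\sigma$, which completes the induction.

For $\sigma\in K_3$, the points of $X$ within $18n$ of a vertex of $\sigma$ span a simplex of $K_b$, because $b>18n+6$. These simplices form an acyclic carrier for both $F|_{K_3}$ and the inclusion $K_3\subset K_b$. Coning in them gives a homotopy between the two maps, with bounded coefficients.

These maps move supports by a bounded distance. By the packing bound, their transposes are therefore bounded. If $R_1:\mathcal C(K_3)\to\mathcal C(K_1)$ is the restriction, then in degrees at most $n-1$,
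$$R_1RF^*=\mathrm{id},\qquad RF^*R_1R\simeq R.$$
Put $D_1=R_1RD$ and $S_1=SRF^*$. By (3.6),
$$S_1D_1\simeq SRD\simeq\mathrm{id},\qquad D_1S_1\simeq R_1RF^*=\mathrm{id}.$$

Apply Lemma 3.9 to the identity of $\mathcal C(K_1)$, in degrees $p$ and $p-1$, and merge the two lists. This compares $\min\{\lambda_{k,p}(M),1\}$ with $\min\{\lambda_{k,p}(K_1),1\}$. By the nerve theorem, $\lambda_{k,p}(K_1)$ is finite exactly in the stated range. There both eigenvalues are at most $C$, by Lemma 3.8 and the bound $\|\delta\|\le C$. $\square$

**Proof of Theorem 3.3:** With $\varepsilon=1$ we have $|K_g|\le A^{-2}$, so $M\in\mathcal M(n,A,v)$ with $v$ dimensional. We show that a Poincaré lemma holds on $U=U^3_\sigma$ itself, with no loss of radius.

For large $A$, the function $f_u=d(u,\cdot)^2/2$ has Hessian at least $1/2$ on $B(u,6)$, and the Weitzenböck curvature term $\mathcal R$ on forms is at least $-1/4$. So $U$ is convex. It is exhausted by smooth compact convex domains $U'$, namely the sublevel sets of $\sum_i(9-2f_{u_i})^{-1}$.

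Put $f=f_{u_0}$, and let $d_f^*$ be the formal adjoint of $d$ for the weight $e^{-f}$. The weighted Bochner–Reilly formula (see [JLY]) states that, for smooth forms $\eta$ with vanishing normal component on $\partial U'$,
$$\int_{U'}(|d\eta|^2+|d_f^*\eta|^2)e^{-f}=\int_{U'}\big(|\nabla\eta|^2+\langle(\mathcal R+\operatorname{Hess}f)\eta,\eta\rangle\big)e^{-f}+\int_{\partial U'}\langle\mathrm{II}\,\eta,\eta\rangle e^{-f}.$$
Here the Hessian and the second fundamental form $\mathrm{II}\ge0$ act as derivations. So in positive degree the weighted Laplacian with absolute boundary conditions is at least $1/4$.

Since $0\le f\le9/2$, every closed $L^2$ form $\omega$ of positive degree on $U'$ has a primitive of norm at most $C\|\omega\|$. Weak limits give the same statement on $U$. Let $P\omega$ be the primitive of least norm of the orthogonal projection of $\omega$ on the closed forms. On functions, let $P=0$ and let $\Pi$ be the mean value. Then $dP+Pd=\mathrm{id}-\Pi$ and $\|P\|\le C$.

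For the new weights $i$ is an isometry, so $\Pi$ is bounded as a map to cochains. The proof of Lemma 3.6 now works with all radii equal to $3$. With Lemma 3.7, the maps $\mathcal D_3\pi^*$ and $\mathcal S_3i$ are bounded homotopy inverses between $\Omega$ and $\mathcal C(K_3)$. This identifies the cohomologies, and so gives the dimension of the kernel. Lemma 3.9 with $R=\mathrm{id}$, in degrees $p$ and $p-1$, gives the comparison. $\square$

## 4 Applications

### 4.1 Eigenvalue bounds from the injectivity radius and the volume

**Theorem 4.1.** *Suppose that $\operatorname{Inj}(M)\ge r_0$ and that all $r_0$-balls have volume at most $vr_0^n$. Put $\mathcal V=\operatorname{Vol}(M)/r_0^n$. Then*
$$\mu_{1,p}(M)\ge r_0^{-2}e^{-C\mathcal V},\qquad\mu_{k,p}(M)\asymp(k/\operatorname{Vol}M)^{2/n}\quad\text{for }k\ge C\mathcal V.$$
*In particular, if $\operatorname{Inj}(M)\ge r_0$ and $\operatorname{Vol}(M)\le vr_0^n$, then $r_0^2\lambda_{k,p}(M)\asymp k^{2/n}$ for all $k\ge1$.*

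**Proof:** Take $\varepsilon=r_0/A$. The operator $\delta^*\delta$ on $\mathcal C^p(K_b)$ is an integer matrix of size at most $C\mathcal V$ and norm at most $C$. The product of its positive eigenvalues is, up to sign, a coefficient of its characteristic polynomial, so it is at least $1$. Each of them is thus at least $e^{-C\mathcal V}$.

Since $\|R\|\le1$, the description of $T'$ in Lemma 3.9 gives the same lower bound for $\mu_{1,p}(X)$. Theorem 3.1 and $\mathcal V\ge1/C$ give the first inequality.

For $k\ge C\mathcal V$, choose $\varepsilon\asymp(\operatorname{Vol}(M)/k)^{1/n}$ with $\varepsilon\le r_0/A$ and $\dim\mathcal C^p(K_3)<k$. Then $\mu_{k,p}(X)=\infty$, so $\varepsilon^2\mu_{k,p}(M)\ge1/C$. The upper bound is Lemma 3.8. If $\mathcal V\le v$, the first inequality and Lemma 3.8 cover the remaining values of $k$, and merging the lists gives the last assertion. $\square$

The exponential order in the volume cannot be improved, even for hyperbolic $3$-manifolds with injectivity radius bounded below [Ru].

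### 4.2 The role of the hypotheses

*The volume bound is needed in Theorem 3.2.* Take closed hyperbolic surfaces with $\operatorname{Inj}(M)\ge A\varepsilon$ and let $\varepsilon\to\infty$. The circle of radius $\varepsilon$ about $x\in X$ is covered by the other balls of the cover. By the law of cosines, each of them covers an angle $O(e^{-\varepsilon/2})$. So the vertex degrees of $K_1$, and hence its largest eigenvalue $\lambda_{|X|-1,0}(K_1)$, are at least a constant times $e^{\varepsilon/2}$. But $|X|$ disjoint unit discs show that $\lambda_{|X|-1,0}(M)$ stays bounded.

*The ordinary nerve fails under collapse.* On Berger spheres collapsing with bounded curvature, $\lambda_{1,1}(M)\to0$ [CC]. For fixed $\varepsilon$ the cardinality of $X$ stays bounded, so the ordinary nerve takes finitely many values.

*The truncation is needed under collapse.* On a flat torus shrinking to a point, all positive eigenvalues tend to infinity, while the finite combinatorial eigenvalues stay bounded.

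We do not know whether acyclicity can be dropped from Theorem 3.2. Without it, Theorem 3.1 still applies, but it uses two radii.

## A Appendix

### A.1 Whitney forms

Let $(\psi_\alpha)$ be a locally finite smooth partition of unity. For a family of forms $c(\alpha_0,\dots,\alpha_q)$, not necessarily alternating, put
$$Wc=\sum\psi_{\alpha_0}d\psi_{\alpha_1}\wedge\dots\wedge d\psi_{\alpha_q}\wedge c(\alpha_0,\dots,\alpha_q).$$
Since $\sum d\psi_\alpha=0$, only the face omitting $\alpha_0$ contributes to $W\delta c$. With $\sum\psi_\alpha=1$ this gives
$$dWc=W\delta c+(-1)^qWdc.\tag{A.1}$$
If each $\psi_\alpha$ has a centre $z_\alpha\in N$, a cochain $c$ in the sense of Section 3.1 defines the family of constants $c(z_{\alpha_0},\dots,z_{\alpha_q})$, and hence a form $Wc$.

**Lemma A.1.** *Let $c$ be an $n$-cochain supported in $B(z,r)$ and closed on $s$-small tuples, with $z,r,s$ as in Lemma 3.4. Let $(\psi_\alpha)$ be a partition of unity on an open set containing $B(z,3r)$, with $\psi_\alpha$ supported within $s/4$ of $z_\alpha$. Then $\int Wc=\langle c\rangle$.*

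**Proof:** On smooth $s/2$-small singular simplices $\tau$ in $B(z,3r)$, consider the two maps
$$\tau\mapsto(\text{vertices of }\tau),\qquad\tau\mapsto\sum\Big(\int_\tau\psi_{\alpha_0}d\psi_{\alpha_1}\wedge\dots\wedge d\psi_{\alpha_q}\Big)(z_{\alpha_0},\dots,z_{\alpha_q}).$$
Both are chain maps preserving the augmentation, the second by (A.1) and Stokes' theorem. Both send $\tau$ into the acyclic complex of all tuples of points within $s/4$ of $\tau$. They are therefore homotopic within this carrier, whose tuples are $s$-small.

Evaluate $c$ on the two images of a smooth small chain representing the orientation class, with boundary outside $\bar B(z,2r)$. The values are $\langle c\rangle$ and $\int Wc$. They agree, because $c$ is closed on $s$-small tuples and vanishes on the homotopy of the boundary. $\square$

### A.2 The volume of balls

The next lemma is a local version, with non-sharp constants, of results of [Cr] and [BV]. We prove it because the manifolds $N_x$ are not complete.

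**Lemma A.2.** *Suppose that $\exp_o$ is a diffeomorphism on a neighbourhood of the closed ball of radius $R$, and that every geodesic in $\bar B(o,R)$ is minimizing. Let $V(r)=\operatorname{Vol}B(o,r)$. Then, with dimensional constants $c_n,C_n>0$,*
$$c_nr^n\le V(r)\le C_n(r/R)^nV(R)\qquad(0<r\le R).$$

**Proof:** Let $\sigma_j$ be the volume of the unit $j$-sphere, and write $V'(s)=\sigma_{n-1}\phi(s)^{n-1}$. The function $\phi(s)/s$ is positive and continuous on $(0,R]$, and tends to $1$ at $0$.

A *chord* is a maximal oriented geodesic in $B(o,R)$. It has length at most $2R$. By Santaló's formula, the Liouville measure is the product of arclength and a finite non-atomic measure on the set of chords.

Let $\vartheta$ be the angle between a unit vector and the radial direction. The *flux* of a set of unit vectors based on the sphere $S_s=\partial B(o,s)$ is the integral of $|\cos\vartheta|$ over it. Put
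$$J(c)=\frac{\sigma_{n-1}\sigma_{n-2}}{n-1}c^{n-1},\qquad\Psi(t)=(n-1)\int_0^{\min(1,t)}\frac{t\,y^{n-2}}{\sqrt{t^2-y^2}}\,dy.$$
Integration over the fibres shows that the set $\{\sin\vartheta\le c/\phi(s)\}$ over $S_s$ has measure $2J(c)\Psi(\phi(s)/c)$ and flux $2J(\min\{c,\phi(s)\})$. It is a superlevel set of $|\cos\vartheta|$, so it has the least measure among sets with at least this flux.

A chord meeting $\bar B(o,r)$ crosses each larger sphere inwards and outwards. By Santaló's formula and the coarea formula we obtain:

(∗) If $\Gamma$ is a set of chords meeting $\bar B(o,r)$, then for almost every $s\in(r,R)$ its tangent vectors have flux at least $2|\Gamma|$ over $S_s$.

Given $c>0$, let $\Gamma$ consist of the chords passing nearest to $o$, with total measure $J(c)$. If the set of all chords has smaller measure, take all of them. For almost every $s$, the tangent vectors of $\Gamma$ over $S_s$ either have full measure or have flux at least $2J(c)$. In both cases their measure is at least $2J(c)\Psi(\phi(s)/c)$. Their total Liouville measure is at most $2RJ(c)$. Hence
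$$\int_0^R\Psi(\phi(s)/c)\,ds\le R.\tag{A.2}$$

Now put
$$\eta(t)=(n-1)\int_0^1y^{n-2}\Big(1-\sqrt{(1-y^2/t^2)_+}\Big)dy,\qquad Q(c)=\frac1c\int_0^R\eta(\phi(s)/c)\,ds.$$
We have $(t\eta)'=1-\Psi$ and $0\le\eta\le\min\{1,t^{-2}\}$, and $\eta\ge1/6$ on $(0,1]$. By (A.2),
$$Q'(c)=-c^{-2}\int_0^R\big(1-\Psi(\phi/c)\big)\,ds\le0.$$
By dominated convergence, $Q(0^+)=\int_0^\infty\eta\le2$.

Let $Z(c)$ be the measure of $\{s\in(0,R):\phi(s)\le c\}$. Then $Z(c)\le6cQ(c)$. A dyadic decomposition and the monotonicity of $Q$ give
$$cQ(c)\le Z(48c)+\sum_{j\ge0}\frac{Z(96\cdot2^jc)}{(48\cdot2^j)^2}\le Z(48c)+\tfrac12cQ(c).\tag{A.3}$$

Define $c_1$ by $\sigma_{n-1}c_1^{n-1}=2V(R)/R$. Markov's inequality gives $Z(c_1)\ge R/2$, so $Q(c_1)\ge R/(12c_1)$. Since $Q\le2$, we get $c_1\ge R/24$. This is the lower bound for $r=R$. The hypotheses pass to smaller radii, so it holds for all $r$.

For the upper bound we may assume $r\le R/48$. Put $c=48c_1r/R\le c_1$. By (A.3),
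$$Z(48c)\ge cQ(c_1)/2\ge2r.$$
So $\phi(s)\le48c$ for a set of $s>r$ of positive measure. By (∗), the chords meeting $B(o,r)$ have measure at most $J(48c)$. Each is minimizing, so it spends time at most $2r$ in that ball. Thus
$$\sigma_{n-1}V(r)\le2rJ(48c)\le C_n(r/R)^nV(R).\qquad\square$$
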